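\documentclass[envcountsame]{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\m}[1]{\mathsf{#1}}
\renewcommand{\AA}{\mathcal{A}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Var}{\mathcal{V}\m{ar}}
\newcommand{\FPos}{\mathcal{P}\m{os}_\FF}
\newcommand{\dep}{\m{dp}}
\newcommand{\seq}[2][n]{{#2_1},\dots,{#2_{#1}}}
\newcommand{\from}{\leftarrow}
\newcommand{\join}{\downarrow}
\newcommand{\njoin}{\mathrel{\not\downarrow}}
\newcommand{\topred}{\rightsquigarrow}

\begin{document}

\pagestyle{plain}

\title{Deciding Confluence of \\ Right-Shallow Rewrite Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We prove that confluence is decidable for finite term rewrite systems that
are right-shallow and either left-linear or right-linear. Termination is
not assumed and left-hand sides may be arbitrarily deep. The result
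subsumes the decidability theorems for ground, right-ground, shallow
right-linear, and monadic right-linear systems, and it also covers
duplicating rules. The problem is undecidable if either hypothesis is
dropped. We first reduce confluence to terms that are small relative to a
finite tree automaton, and then reduce the remaining question to an
unboundedness problem for context-free tree grammars.
\end{abstract}

\section{Introduction}

For which term rewrite systems (TRSs) can confluence be decided? If the
system terminates, it suffices to test its critical pairs for
joinability~\cite{KB70}. Hirokawa and Middeldorp~\cite{HM09} showed that
for left-linear systems only the steps that produce critical pairs need to
terminate, relative to the other steps. Their condition is sufficient but
not necessary, and it is undecidable. It fails whenever a critical pair
step lies on a cycle, as in the TRS
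\begin{equation}
\label{running}
\m{a} \to \m{s}(\m{a}) \qquad\quad
\m{f}(\m{s}(x),\m{s}(y)) \to \m{f}(x,y) \qquad\quad
\m{f}(\m{a},\m{a}) \to \m{b}
\end{equation}
where $\m{f}(\m{a},\m{a}) \to \m{f}(\m{s}(\m{a}),\m{a}) \to
\m{f}(\m{s}(\m{a}),\m{s}(\m{a})) \to \m{f}(\m{a},\m{a})$.

Decision procedures that do not rely on termination are known for a few
syntactic classes: ground systems~\cite{O87}, left-linear right-ground
systems~\cite{DHLT90}, systems whose right-hand sides are ground terms or
variables~\cite{GT04}, and shallow systems that are linear~\cite{GTV03} or
right-linear~\cite{GT05}. Salomaa~\cite{S91} decided confluence of
right-linear monadic systems. There right-hand sides have height at most
one and no step increases the height of a term, so every term has only
finitely many reducts. All these systems are right-linear and
\emph{right-shallow}, which means that variables occur in right-hand sides
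at depth at most one. Each class imposes a further restriction, and none
contains~\eqref{running} or a system with a duplicating rule. We show that
the further restrictions are unnecessary and that left-linearity can take
the place of right-linearity.

\begin{theorem}
\label{main}
Confluence is decidable for finite right-shallow TRSs that are left-linear
or right-linear.
\end{theorem}

To our knowledge this is new even for linear right-shallow systems and for
left-linear shallow systems. Both hypotheses are needed. Without linearity,
confluence is undecidable when both sides of all rules have height at most
one~\cite{MOJ06}. For linear systems it is undecidable once variables may
occur at depth two on both sides~\cite{SW08}. Closely related properties
are undecidable within our class, among them ground confluence and, in the
left-linear case, termination~\cite{S91}, as well as uniqueness of normal
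forms with respect to conversion~\cite{RMV}.

The proof combines two results. Both concern finite tree automata whose
states are preserved by rewriting, which we call typings. The first result
says that confluence needs to be checked only for terms with boundedly many
positions at which the automaton is undefined. For right-linear systems
this rests on relative termination, and for left-linear systems on a
commutation argument. The second result says that one can decide whether
all terms with the same state are joinable. Here one must find out whether
a rule like the second one in~\eqref{running} can consume arbitrarily large
reducts of constants. This is an unboundedness problem of a kind solved by
Barozzini, Clemente, Colcombet, and Parys~\cite{BCCP}.

Section~\ref{preliminaries} introduces typings and states the two results
from the literature that we use. Sections~\ref{small} and~\ref{directed}
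prove our two results, and Section~\ref{automation} assembles the decision
procedure. Open questions are collected in Section~\ref{conclusion}.

\section{Right-Shallow Systems}
\label{preliminaries}

Signatures and TRSs are finite. In a rule $l \to r$ the term $l$ is not a
variable and $\Var(r) \subseteq \Var(l)$. We write $\FPos(t)$ for the set
of non-variable positions of $t$, $\to_{>\epsilon}$ for steps below the
root, and $\join$ for joinability. A term is confluent if any two of its
reducts are joinable. A term is \emph{flat} if it is a variable or has the
form $f(\seq{t})$ with $n \geqslant 0$ and every $t_i$ a variable or a
constant. A TRS is \emph{right-flat} if its right-hand sides are flat. The
following transformation is standard.

\begin{lemma}
\label{flatten}
Every right-shallow TRS $\RR$ can be effectively transformed into a
right-flat TRS that is confluent if and only if $\RR$ is. The
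transformation preserves left-linearity and right-linearity.
\end{lemma}
\begin{proof}
If a right-hand side is not flat then it has a proper subterm
$t = f(\seq{c})$ with $n \geqslant 1$ and constants $c_i$. Obtain $\RR'$ by
replacing this occurrence of $t$ with a fresh constant $c$ and adding the
rule $c \to t$. Let $\psi$ replace $c$ by $t$. We have
${\to_\RR} \subseteq {\to_{\RR'}^*}$ and $s \to_{\RR'}^* \psi(s)$, and
$s \to_{\RR'} s'$ implies $\psi(s) \to_\RR^= \psi(s')$. Hence $\RR'$ is
confluent if and only if $\RR$ is. Repeating this move ends in a right-flat
TRS.
\qed
\end{proof}

From now on $\RR$ is a right-flat TRS over $\FF$ that is left-linear or
right-linear. The next theorem follows for right-linear $\RR$ from the
result of Nagaya and Toyama~\cite{NT02} on left-linear growing systems,
applied to $\RR^{-1}$. For left-linear $\RR$ it is a special case of
V\'agv\"olgyi's result~\cite{V13} on generalized semi-monadic systems.

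\begin{theorem}
\label{regular}
The reducts of a ground term form a regular tree language, and an automaton
for it can be computed.
\qed
\end{theorem}

A \emph{context-free tree grammar} has finitely many productions
$N(\seq[k]{y}) \to t$, where $N$ is a nonterminal and $t$ is built from
terminals, nonterminals, and the parameters $y_i$. A term generates the
terminal trees that are obtained from it by applying productions outermost
first. These grammars are the nondeterministic recursion schemes of order
one, and all such schemes are safe. The diagonal problem for safe schemes
is decidable~\cite{BCCP}. We need the following instance.

\begin{theorem}
\label{diagonal}
Given a context-free tree grammar, a start term, and a terminal $\m{a}$, it
is decidable whether for every $n$ some generated tree has at least $n$
occurrences of $\m{a}$ on each of its branches.
\qed
\end{theorem}

The procedures for ground and shallow systems are organized around the
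terms that are convertible to constants~\cite{GTV03,GT05}. We use this idea
in the following form.

\begin{definition}
Let $X$ be a finite set of variables, treated as constants. A \emph{typing}
over $X$ is a finite deterministic bottom-up tree automaton over
$\FF \cup X$, in which transitions may be undefined. Its states are called
\emph{sorts}, and a term is \emph{typed} if it evaluates to a sort. We
require that
\begin{enumerate}
\item
all constants and all variables in $X$ are typed, and every sort is the
sort of some term,
\item
if $s$ has sort $q$ and $s \to t$ then $t$ has sort $q$.
\end{enumerate}
A typing is \emph{directed} if any two terms of the same sort are joinable.
\end{definition}

Both requirements are decidable. For the second one it suffices to evaluate
each rule under all assignments of sorts to its variables. In a directed
typing any finitely many terms of the same sort have a common reduct.

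\begin{lemma}
\label{canonical}
Let $Z$ be a finite set of terms over $\FF \cup X$ that is closed under
subterms and contains $X$ and all constants. There is a typing over $X$
with at most $|Z|$ sorts in which a term over $\FF \cup X$ is typed if and
only if each of its subterms is convertible to a member of $Z$. If $\RR$ is
confluent then this typing is directed.
\end{lemma}
\begin{proof}
The sorts are the convertibility classes of the members of $Z$. There is a
transition $f(\seq{q}) \to q$ if $f(\seq{t}) \in q$ for $t_i \in q_i$. Then
the typed terms are as stated, and the sort of a typed term is its class.
If $s \to t$ then, as $\RR$ is right-flat, every subterm of $t$ is a
constant or a reduct of a subterm of $s$. So $t$ is typed if $s$ is. The
remaining claims are immediate.
\qed
\end{proof}

\section{Confluence via Small Terms}
\label{small}

In this section $\AA$ is a fixed typing over $\varnothing$, so every term
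that contains a variable is untyped. A position $p$ of $t$ is untyped if
$t|_p$ is. All positions above an untyped position are untyped. The
\emph{weight} $\|t\|$ is the number of untyped positions of $t$, and the
\emph{depth} $\dep(t)$ is the largest number of untyped positions on a path
of $t$.

Let $d \geqslant 1$ bound the arities in $\FF$, let $m \geqslant 1$ bound
the sizes of the left-hand sides, and put $B = (d+1)^{2m}$. A term is
\emph{small} if its weight is at most $B$. Every term of depth at most
$2m+1$ is small. We say that $\RR$ is \emph{confluent on small terms} if
any two terms connected by a conversion of small terms are joinable. We
show that this property implies confluence, first for right-linear and then
for left-linear systems.

\begin{lemma}
\label{measures}
If $s \to t$ then $\dep(t) \leqslant \dep(s)$. If $\RR$ is right-linear
then also $\|t\| \leqslant \|s\|$.
\end{lemma}
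\begin{proof}
Let the step replace $l\mu$ by $r\mu$. If $l\mu$ is typed then $r\mu$ has
the same sort, so $s$ and $t$ have the same untyped positions. Suppose
$l\mu$ is untyped. Then all positions above the redex are untyped in $s$,
so it suffices to compare $l\mu$ with $r\mu$. Constants are typed, $r$ is
flat, and $l$ is not a variable. Hence
$\dep(r\mu) \leqslant \dep(l\mu)$, and for linear $r$
\begin{equation}
\label{weight}
\|r\mu\| \:\leqslant\: 1 + \sum_{x \in \Var(r)} \|\mu(x)\|
\:\leqslant\: \|l\mu\|
\end{equation}
which proves the second claim.
\qed
\end{proof}

Let $\RR$ be right-linear. We call a step \emph{neutral} if it preserves
the weight and \emph{decreasing} otherwise. By Lemma~\ref{measures} the
decreasing steps are relatively terminating with respect to $\RR$. Let
$\approx$ be the equivalence generated by the neutral steps. A step is
neutral if and only if its redex and its contractum have the same weight.
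Hence $\approx$ is a congruence. The plan is to analyze the peaks of
decreasing steps modulo $\approx$, as Salomaa~\cite{S91} does modulo
permutations.

Let $s$ be an untyped term that is not a variable. A \emph{skeleton} of $s$
is obtained by replacing its untyped arguments with distinct variables.
Skeletons are small.

\begin{lemma}
\label{skeleton}
Let $\RR$ be right-linear and $s \approx t$ with $s$ untyped. If $s$ is a
variable then $s = t$. Otherwise $s = a\sigma$ and $t = b\tau$ for
skeletons $a$ of $s$ and $b$ of $t$ with the same variables, such that
$\sigma(x) \approx \tau(x)$ for each of these variables, and
$a\rho \approx b\rho$ for every substitution $\rho$ that maps them to
untyped terms. In particular $a \approx b$.
\end{lemma}
\begin{proof}
It suffices to consider one neutral step, taken in either direction. A step
in a typed argument changes only the skeleton, and a step in an untyped
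argument changes only the substitution. For a root step $l\mu \to r\mu$
both inequalities in~\eqref{weight} are equalities. So $r$ is not a
variable, and the untyped positions of $l\mu$ are the root and those inside
one occurrence of each $\mu(x)$ with $x \in \Var(r)$. Hence every variable
$x$ of $l$ with $\mu(x)$ untyped occurs exactly once in $l$ and once in
$r$, both times as an argument of the root, and all other arguments of
$l\mu$ and $r\mu$ are typed. Let $\mu_0$ agree with $\mu$ where $\mu$ is
typed and be the identity elsewhere. Then $l\mu_0 \to r\mu_0$ is a step
between skeletons, and its instances under $\rho$ are neutral.
\qed
\end{proof}

It follows by induction that $\approx$-related terms have the same
variables. Moreover, if $s \approx t$ and $p$ is an untyped position of $t$
then $s|_{p'} \approx t|_p$ for a position $p'$ of the same length as $p$.

The next construction cuts a term down to a small one. Let $T$ be a set of
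at most $2m$ $\approx$-classes of untyped non-variable terms. Choose a
distinct variable $x_e$ for each class $e$ of untyped terms and define
\[
h(t) = \begin{cases}
t & \text{if $t$ is typed} \\
f(h(t_1),\dots,h(t_n)) &
\text{if $t = f(\seq{t})$ belongs to a class in $T$} \\
x_e & \text{if $t$ is untyped and belongs to $e \notin T$}
\end{cases}
\]
We write $h\mu$ for the substitution $x \mapsto h(\mu(x))$. The set $T$
\emph{covers} a redex $l\mu$ if it contains the classes of all untyped
subterms $l\mu|_p$ with $p \in \FPos(l)$.

\begin{lemma}
\label{cut}
Let $\RR$ be right-linear.
\begin{enumerate}
\item
Every term $h(t)$ is small.
\item
If $s \approx t$ then $h(s) \approx h(t)$.
\item
If $\rho(x_e) \in e$ for all variables $x_e$ of $h(t)$ then
$h(t)\rho \approx t$.
\item
If $T$ covers $l\mu$ then $h(l\mu) = l(h\mu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The untyped subterms along a path have strictly decreasing weights and thus
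lie in different classes. So $\dep(h(t)) \leqslant 2m+1$. For the second
claim we use induction on the weight. Only classes in $T$ need an argument.
With the notation of Lemma~\ref{skeleton} we have
$h(s) = a(h\sigma) \approx b(h\sigma) \approx b(h\tau) = h(t)$, because $h$
maps untyped terms to untyped terms. The last two claims follow by
structural induction.
\qed
\end{proof}

\begin{theorem}
\label{small-rl}
If $\RR$ is right-linear and confluent on small terms then $\RR$ is
confluent.
\end{theorem}
\begin{proof}
We show by induction on $w$ that terms connected by a conversion of terms
of weight at most $w$ are joinable. For $w = 0$ this holds by assumption.
Let $w > 0$ and call a term \emph{low} if its weight is less than $w$.
Reducts of low terms are low. By the induction hypothesis, joinability is
therefore an equivalence on low terms, and finitely many pairwise joinable
low terms have a common reduct. Proper subterms of terms of weight $w$ are
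low. We prove three claims, in which $u$, $s$, $s_1$, and $s_2$ have weight
$w$.
\begin{enumerate}
\item
\emph{If $u \approx v$ then $u \join v$.}
We may assume that $u$ is not a variable. Write $u = a\sigma$ and
$v = b\tau$ as in Lemma~\ref{skeleton}. The low terms $\sigma(x)$ and
$\tau(x)$ have a common reduct $\rho(x)$. Since $a \approx b$ is a
conversion of small terms, $a \join b$. Hence $u \to^* a\rho$,
$v \to^* b\rho$, and $a\rho \join b\rho$.
\smallskip
\item
\emph{If $u \approx s \to t$ with $t$ low then $u$ has a low reduct.}
Suppose first that the step is below the root. Write $u = a\sigma$ and
$s = b\tau$. The step has the form $\tau(x) \to t'$ with
$\|t'\| < \|\tau(x)\| = \|\sigma(x)\|$. Since $\sigma(x) \join t'$, the
term $\sigma(x)$ has a reduct of smaller weight, and so has $u$.

Now let $s = l\mu$ and $t = r\mu$. Choose a set $T$ that covers $l\mu$. The
conversion $h(u) \approx l(h\mu) \to r(h\mu)$ consists of small terms, so
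$h(u) \join r(h\mu)$. For each variable $x_e$ of $h(u)$, the subterms of
$u$ that $h$ replaces by $x_e$ are proper subterms and belong to $e$. Let
$\rho_0(x_e)$ be one of them and let $\rho(x_e)$ be a common reduct of all
of them. Then $u \to^* h(u)\rho \join r(h\mu)\rho$. All variables of
$r(h\mu)$ occur in $h(u)$, and
$t \approx r(h\mu)\rho_0 \to^* r(h\mu)\rho$. So $r(h\mu)\rho$ is low, and
$u$ has a low reduct.
\smallskip
\item
\emph{If $t_1 \from s_1 \approx s_2 \to t_2$ with $t_1$ and $t_2$ low then
$t_1 \join t_2$.}
Suppose first that both steps are below the root. They take place in
untyped arguments. By Lemma~\ref{skeleton} we can write $t_1 = a\sigma'$
and $t_2 = b\tau'$ such that $a \approx b$ and each $\sigma'(x)$ is
connected to $\tau'(x)$ by a conversion of low terms. We conclude as in the
first claim.

Otherwise we may assume that $s_1 = l\mu$ and $t_1 = r\mu$. Let the other
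step replace the untyped redex $l'\mu'$ at position $p$ of $s_2$ by
$r'\mu'$. There is a position $p'$ of the same length with
$s_1|_{p'} \approx l'\mu'$. Put $s_3 = s_1[l'\mu']_{p'}$ and
$t_3 = s_1[r'\mu']_{p'}$. If $p = \epsilon$ then $t_3 = t_2$, and otherwise
$t_3 \join t_2$ by the previous paragraph. So it suffices to show
$t_1 \join t_3$. There are two cases.
\begin{itemize}
\item
Suppose $p'$ lies at or below an occurrence of a variable $x$ in $l$. Then
$t_3$ arises from $l\mu$ by replacing one copy of $\mu(x)$ with a term $t'$
such that $\mu(x) \approx \cdot \to t'$. Let $t''$ be a common reduct of
$\mu(x)$ and $t'$, and let $\nu$ be $\mu$ with the value at $x$ changed to
$t''$. Then $t_3 \to^* l\nu \to r\nu$ and $t_1 \to^* r\nu$.
\item
Suppose $p' \in \FPos(l)$. Choose a set $T$ that covers both $l\mu$ and
$l'\mu'$. The subterms of $s_3$ above $p'$ are $\approx$-related to those
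of $s_1$, so $h(s_3) = h(s_1)[l'(h\mu')]_{p'}$. We obtain the conversion of
small terms
\[
r(h\mu) \:\from\: h(s_1) \:\approx\: h(s_3) \:\to\:
h(s_1)[r'(h\mu')]_{p'}
\]
whose ends are therefore joinable. Apply a substitution $\rho$ with
$\rho(x_e) \in e$ for all $e$. By Lemma~\ref{cut}(3) the two ends become
$\approx$-related to $t_1$ and $t_3$. So $t_1$ and $t_3$ are connected by a
conversion of low terms, and thus joinable.
\end{itemize}
\end{enumerate}
Now consider a conversion between $u$ and $v$ whose terms have weight at
most $w$. If none of them is low, the first claim applies. Otherwise the
second claim lets us extend the conversion, where necessary, to one between
low reducts of $u$ and $v$. Every maximal segment of terms of weight $w$ in
it is a peak as in the third claim and can be replaced by a valley of low
terms. The induction hypothesis yields $u \join v$.
\qed
\end{proof}

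A duplicating rule may increase the weight, so left-linear systems need a
different argument. We write $s \topred t$ if $s = a\sigma$ and
$t = b\sigma$ for terms with $a \to^* b$ and $\dep(a) \leqslant m$. Every
root step is of this form. If $\RR$ is left-linear we may take $a$ to be
linear, because renaming the variable occurrences of a term apart destroys
no redex and does not change the depth.

\begin{lemma}
\label{top}
Let $\RR$ be left-linear and confluent on small terms. If $s \topred t$ and
$s \join u$ then $t \join u$.
\end{lemma}
\begin{proof}
It suffices to show that $s \topred t$ and $s \to s'$ imply $s' \topred t'$
and $t \to^* t'$ for some $t'$. Write $s = a\sigma$ and $t = b\sigma$ as
above, with $a$ linear. Let $s \to s'$ use the rule $l \to r$ at position
$p$, where $l$ shares no variable with $a$. If $p \notin \FPos(a)$ then
$s' = a\sigma'$ with $\sigma(x) \to^= \sigma'(x)$ for all $x$, and we take
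$t' = b\sigma'$.

Let $p \in \FPos(a)$. The linear terms $a|_p$ and $l$ have a most general
unifier $\theta$, which maps each variable of either term to a variable or
to a proper subterm of the other term. Put $a' = a[r\theta]_p$. Then
$a\theta \to a'$, and there is a substitution $\sigma'$ with
$s' = a'\sigma'$ and $t = b\theta\sigma'$. Since
$\dep(a\theta) \leqslant 2m$, all reducts of $a\theta$ are small by
Lemma~\ref{measures}. So $a'$ and $b\theta$ have a common reduct $b'$.

We claim that $\dep(a') \leqslant \dep(a)$. If $a|_p$ is ground then
$a \to a'$ and Lemma~\ref{measures} applies. Otherwise $a|_p$ is untyped
and has depth at least two. Hence $\dep(x\theta) < \dep(a|_p)$ for all
$x \in \Var(l)$. As $r$ is flat, $\dep(r\theta) \leqslant \dep(a|_p)$,
which proves the claim. So $s' \topred b'\sigma'$, and we take
$t' = b'\sigma'$.
\qed
\end{proof}

\begin{theorem}
\label{small-ll}
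If $\RR$ is left-linear and confluent on small terms then $\RR$ is
confluent.
\end{theorem}
\begin{proof}
We show by induction on $w$ that all terms of depth at most $w$ are
confluent. For $w = 0$ this holds by assumption. Let $w > 0$. By the
induction hypothesis, the proper subterms of terms of depth at most $w$ are
confluent. We claim the following.
\begin{quote}
If $\dep(s) \leqslant w$, $s \to^* t$, and $t \njoin u$ then
$s \to_{>\epsilon}^* s'$ for some $s'$ with $s' \njoin u$.
\end{quote}
The proof is by induction on the length of $s \to^* t$. The claim is
immediate if the sequence is empty or starts below the root. So let it
start with a root step $s = l\sigma \to r\sigma$. By induction
$r\sigma \to_{>\epsilon}^* t'$ for some $t'$ with $t' \njoin u$. We define
a substitution $\sigma'$ and a term $r'$.
\begin{itemize}
\item
If $r$ is a variable $x$, let $r' = r$ and let $\sigma'$ be $\sigma$ with
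the value at $x$ changed to $t'$.
\item
If $r = f(\seq{r})$ then $t' = f(\seq{t})$ with $r_i\sigma \to^* t_i$. For
$x \in \Var(l)$ the term $\sigma(x)$ is confluent. Let $\sigma'(x)$ be a
common reduct of $\sigma(x)$ and all $t_i$ with $r_i = x$. Obtain $r'$ from
$r$ by replacing each constant $r_i$ with $t_i$.
\end{itemize}
In both cases $s \to_{>\epsilon}^* l\sigma'$ and $t' \to^* r'\sigma'$, and
$l \to r \to^* r'$ shows $l\sigma' \topred r'\sigma'$. From $t' \njoin u$
we get $r'\sigma' \njoin u$, and Lemma~\ref{top} gives
$l\sigma' \njoin u$. This proves the claim.

Suppose a term $s$ of depth at most $w$ has reducts $u$ and $v$ with
$v \njoin u$. The claim yields $s \to_{>\epsilon}^* s_1$ with
$s_1 \njoin u$. Applying it again, now to $s \to^* u$ and $s_1$, yields
$s \to_{>\epsilon}^* s_2$ with $s_2 \njoin s_1$. This is impossible, since
the arguments of $s$ are confluent.
\qed
\end{proof}

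\section{Directedness via Unboundedness}
\label{directed}

There are infinitely many small terms, because their typed subterms can be
arbitrarily large. To handle them we show that directedness of a typing is
decidable.

Fix a typing. We regard its transitions as the function symbols of a
many-sorted signature $\Sigma$, and replace every rule of $\RR$ by its
finitely many well-sorted annotations with transitions. Since the automaton
is deterministic and rewriting preserves sorts, typed terms and their
rewrite steps correspond exactly to ground terms over $\Sigma$ and their
rewrite steps. The annotated rules are again right-flat, and left-linear or
right-linear. In this section \emph{term} means well-sorted ground term
over $\Sigma$, and \emph{constant} means constant of $\Sigma$.

Monadic string rewrite rules become context-free productions when they are
read from right to left~\cite{BJW82}. In the same spirit we use the rules
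of $\RR$ to transform demands on the result of a reduction into demands on
its source. Demands are expressed by the well-sorted \emph{patterns}
\[
\tau \:::=\: \top \mid \tau \wedge \tau \mid f(\tau,\dots,\tau)
\]
where there is a pattern $\top$ for each sort. A rule $l \to r$ \emph{fits}
the pattern $\tau = f(\seq{\tau})$ if it has the same sort and $r$ is a
variable or has root $f$. In that case $l\langle\tau\rangle$ is the pattern
obtained from $l$ by replacing each variable $x$ with
\begin{itemize}
\item $\top$ if $x \notin \Var(r)$,
\item $\tau$ if $r = x$, and
\item the conjunction of all $\tau_i$ with $r|_i = x$ otherwise.
\end{itemize}
If $r$ is linear, this introduces no conjunction.

\begin{definition}
\emph{Subjects} are ground terms over $\Sigma$ extended with a nullary
symbol $\Box_q$ for each sort $q$. The relation $s \Vdash \tau$ (``$s$
satisfies $\tau$'') between subjects and patterns of the same sort is
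defined inductively as follows. In the last three clauses
$\tau = f(\seq{\tau})$.
\begin{description}
\item[$(\top)$]
$s \Vdash \top$.
\item[$(\wedge)$]
$s \Vdash \tau_1 \wedge \tau_2$ if $s \Vdash \tau_1$ and $s \Vdash \tau_2$.
\item[$(\m{F})$]
$f(\seq{s}) \Vdash \tau$ if $s_i \Vdash \tau_i$ for all $i$.
\item[$(\m{R})$]
$s \Vdash \tau$ if the root of $s$ is in $\Sigma$ and some rule $l \to r$
fits $\tau$ such that $s \Vdash l\langle\tau\rangle$, and
$r|_i \Vdash \tau_i$ whenever the argument $r|_i$ is a constant.
\item[$(\Box)$]
$\Box_q \Vdash \tau$ if $c \Vdash \tau$ for all constants $c$ of sort $q$.
\end{description}
We write $s \sqsubseteq s'$ if $s'$ satisfies every pattern that $s$
satisfies.
\end{definition}

\begin{lemma}
\label{simulation}
\mbox{}
\begin{enumerate}
\item
If $s_i \sqsubseteq s_i'$ for all $i$ then
$g(\seq{s}) \sqsubseteq g(s_1',\dots,s_n')$.
\item
If $s$ and $t$ are terms and $s \to^* t$ then $t \sqsubseteq s$.
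\item
$\Box_q$ satisfies a pattern if and only if all constants of sort $q$ do.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim follows by induction on derivations and the third by
induction on patterns. By the first claim, the second needs to be shown
only for a root step $l\mu \to r\mu$. We use induction on the derivation of
$r\mu \Vdash \tau$. The cases $(\top)$ and $(\wedge)$ are immediate. In
case $(\m{R})$ we apply the induction hypothesis to the first premise and
then the same inference. In case $(\m{F})$ the rule $l \to r$ fits $\tau$.
Each $\mu(x)$ satisfies the pattern that replaces $x$, so
$l\mu \Vdash l\langle\tau\rangle$ by $(\m{F})$. The premises for the
constant arguments of $r$ are among those of the given inference. So
$(\m{R})$ yields $l\mu \Vdash \tau$.
\qed
\end{proof}

Clause $(\m{R})$ does not check that the copies of a repeated variable of
$l$ are equal, so $\Vdash$ may describe reductions that do not exist. The
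second part of the next lemma shows that this does no harm if the proper
subterms of the subject have common reducts.

\begin{lemma}
\label{origins}
Let $S$ be a set of terms that is closed under subterms and contains all
constants. Let $u$ be a term whose arguments belong to $S$, and suppose
$u \Vdash f(\top,\dots,\top)$, where $f$ has argument sorts $\seq{p}$.
\begin{enumerate}
\item
If each $\tau_i$ is satisfied by all members of $S$ of sort $p_i$ then
$u \Vdash f(\seq{\tau})$.
\item
If, for every sort $p$, the term $z_p$ of sort $p$ is a reduct of all
members of $S$ of sort $p$ then $u \to^* f(z_{p_1},\dots,z_{p_n})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a derivation of $u \Vdash f(\top,\dots,\top)$. In each of its
judgments, either the subject belongs to $S$, or the subject is $u$ and the
root of the pattern is in $\Sigma$. So $(\top)$ is applied only to members
of $S$. Both parts are shown by induction on the derivation.
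\begin{enumerate}
\item
Say that $\tau'$ refines $\tau$ if it arises by replacing some occurrences
of $\top$ with patterns that are satisfied by all members of $S$ of the
respective sort. We show that each judgment $s \Vdash \tau$ remains valid
when $\tau$ is refined. For $(\top)$ this holds because $s \in S$. Every
other inference carries over, since $l\langle\tau'\rangle$ refines
$l\langle\tau\rangle$ if $\tau'$ refines $\tau$.
\item
Define $t \models \tau$ by recursion on $\tau$. Let $t \models \top$ if
$t \to^* z_p$, where $p$ is the sort of $t$. Let
$t \models \tau_1 \wedge \tau_2$ if $t \models \tau_1$ and
$t \models \tau_2$. Let $t \models g(\seq[k]{\tau})$ if
$t \to^* g(\seq[k]{t})$ for some terms with $t_i \models \tau_i$. Note that
$s \to^* t \models \tau$ implies $s \models \tau$. We show
$s \models \tau$ for each judgment $s \Vdash \tau$ of the derivation, which
proves the claim.

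Only $(\m{R})$ needs an argument. Let $\pi_x$ be the pattern that replaces
$x$ in $l\langle\tau\rangle$. By induction
$s \models l\langle\tau\rangle$. We claim that $s \to^* l\mu$ for some
$\mu$ with $\mu(x) \models \pi_x$ for all $x \in \Var(l)$. If $\RR$ is
left-linear, this follows by unfolding the definition. If $\RR$ is
right-linear, no conjunction occurs in the derivation. For a
conjunction-free pattern $\pi$, the statement $t \models \pi$ is equivalent
to $t \to^* \pi[z]$, where $\pi[z]$ is $\pi$ with each $\top$ replaced by
the term $z_p$ of its sort. So we can take $\mu(x) = \pi_x[z]$. In either
case, the induction hypothesis for the remaining premises gives
$r\mu \models \tau$, and hence $s \models \tau$.
\qed
\end{enumerate}
\end{proof}

A \emph{selection} $\phi$ picks for every sort $q$ a symbol $\phi_q$ of
result sort $q$. We abbreviate the pattern $\phi_q(\top,\dots,\top)$ to
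$\Phi_q$. For a family of subjects $t_q$, one for each sort, we define
\[
t_q^0 = t_q \qquad\qquad
t_q^{n+1} = \phi_q(t_{q_1}^n,\dots,t_{q_k}^n)
\]
where $\seq[k]{q}$ are the argument sorts of $\phi_q$. For $g \in \Sigma$
we write $g(t^n)$ for $g$ applied to the subjects $t_p^n$ of the
appropriate sorts.

\begin{lemma}
\label{levels}
Let $\phi$ be a selection.
\begin{enumerate}
\item
Let $S$ be as in Lemma~\ref{origins} and let $u$ be a term with arguments
in $S$ and $u \Vdash \Phi_q$. If $\Box_p^n \sqsubseteq s$ for all sorts $p$
and all $s \in S$ of sort $p$ then $\Box_q^{n+1} \sqsubseteq u$.
\item
If every constant satisfies the pattern $\Phi_q$ of its sort then
$\Box_q^{n+1} \sqsubseteq \Box_q^n$ for all $q$ and $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first claim we use induction on the derivation of
$\Box_q^{n+1} \Vdash \tau$. The inferences $(\top)$, $(\wedge)$, and
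$(\m{R})$ carry over to $u$. In case $(\m{F})$ we have
$\tau = \phi_q(\seq[k]{\tau})$ with $\Box_{q_i}^n \Vdash \tau_i$. So all
members of $S$ of sort $q_i$ satisfy $\tau_i$, and Lemma~\ref{origins}(1)
gives $u \Vdash \tau$.

For the second claim let $S$ be the set of constants. By
Lemma~\ref{simulation}(3) the first claim applies with $n = 0$. It gives
$\Box_q^1 \sqsubseteq c$ for all constants $c$ of sort $q$, and hence
$\Box_q^1 \sqsubseteq \Box_q^0$. Now use Lemma~\ref{simulation}(1).
\qed
\end{proof}

\begin{theorem}
\label{criterion}
A typing is directed if and only if
\begin{enumerate}
\item[\rm (a)]
for every sort $q$, some term $z_q$ of sort $q$ is a reduct of all
constants of sort $q$, and
\item[\rm (b)]
there is a selection such that $g(\Box^n) \Vdash \Phi_q$ for all sorts $q$,
all $g \in \Sigma$ of result sort $q$, and all $n \geqslant 0$.
\end{enumerate}
\end{theorem}
\begin{proof}
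Suppose the typing is directed. Then (a) is clear. For every sort $q$ there
is a symbol $\phi_q$ such that each term of sort $q$ reduces to a term with
root $\phi_q$. Otherwise we could pick, for each symbol $f$ of result sort
$q$, a term of sort $q$ that has no reduct with root $f$, and these
finitely many terms would have no common reduct. So $g(z^n)$ reduces to a
term that satisfies $\Phi_q$, and thus $g(z^n) \Vdash \Phi_q$ by
Lemma~\ref{simulation}(2). The same lemma gives $z_p \sqsubseteq \Box_p$
for all $p$ and then $g(z^n) \sqsubseteq g(\Box^n)$. This proves (b).

Conversely, assume (a) and (b). We show that every term $u$ of sort $q$
satisfies
\begin{equation}
\label{eventually}
\Box_q^n \sqsubseteq u \quad\text{and}\quad u \to^* z_q^n
\qquad\text{for all sufficiently large $n$}
\end{equation}
which implies that the typing is directed. By (b) every constant satisfies
the pattern $\Phi_q$ of its sort. Hence constants satisfy
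\eqref{eventually} for all $n$. The first half follows from
Lemmas~\ref{simulation}(3) and~\ref{levels}(2). The second half follows by
induction on $n$, from (a) and Lemma~\ref{origins}(2) with $S$ the set of
constants.

For other terms $u = g(\seq[k]{u})$ we use induction on the size. Let $S$
consist of the constants and the proper subterms of $u$. Let $n$ be so
large that both halves of~\eqref{eventually} hold at $n$ for all members of
$S$. Then $g(\Box^n) \sqsubseteq u$, and so $u \Vdash \Phi_q$ by (b).
Lemma~\ref{levels}(1) yields $\Box_q^{n+1} \sqsubseteq u$ and
Lemma~\ref{origins}(2) yields $u \to^* z_q^{n+1}$.
\qed
\end{proof}

\begin{example}
The TRS~\eqref{running} has a typing with two sorts. The sort $p$ consists
of the terms $\m{s}^k(\m{a})$, and the sort $q$ consists of $\m{b}$ and the
terms $\m{f}(\m{s}^k(\m{a}),\m{s}^l(\m{a}))$. Take $z_p = \m{a}$,
$z_q = \m{b}$, $\phi_p = \m{s}$, and $\phi_q = \m{b}$. The only interesting
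instance of (b) is
\[
\m{f}(\m{s}^n(\Box_p),\m{s}^n(\Box_p)) \Vdash \m{b}
\]
Clause $(\m{R})$ with the third rule turns the demand $\m{b}$ into
$\m{f}(\m{a},\m{a})$, and $n$ applications with the second rule turn it
into $\m{f}(\m{s}^n(\m{a}),\m{s}^n(\m{a}))$. This demand is met because
$\Box_p \Vdash \m{a}$. So the typing is directed. The derivations grow with
$n$, which is why (b) is an unboundedness condition.
\end{example}

\begin{example}
The following left-linear TRS, due to van Oostrom, is used in~\cite{HM09}
to show that rule labeling is unsound for duplicating rules:
\[
\m{f}(\m{a},\m{a}) \to \m{c} \qquad
\m{f}(\m{b},x) \to \m{f}(x,x) \qquad
\m{f}(x,\m{b}) \to \m{f}(x,x) \qquad
\m{a} \to \m{b}
\]
It is locally confluent. Give $\m{a}$ and $\m{b}$ the sort $p$, and give
$\m{c}$ and $\m{f}(p,p)$ the sort $q$. Condition (a) holds with
$z_p = \m{b}$ and $z_q = \m{c}$. Since these are normal forms,
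Lemma~\ref{origins}(2) leaves $\phi_p = \m{b}$ and $\phi_q = \m{c}$ as the
only candidate for (b). But $\m{f}(\Box^1) = \m{f}(\m{b},\m{b})$ rewrites
only to itself and so does not satisfy $\m{c}$. The typing is not directed.
As all terms of a sort are convertible, the TRS is not confluent.
\end{example}

To decide (b) for a given selection we let a context-free tree grammar
generate the derivations of $\Vdash$. Its terminals are $\m{a}$ (unary),
$\m{b}$ (binary), and $\m{e}$ (nullary). A \emph{mode} is a symbol of
$\Sigma$ or the symbol $\Box$. There is a nullary nonterminal $E$, and a
nonterminal $N_{f,\nu}$ for every $f \in \Sigma$ and every mode $\nu$. We
translate patterns, which may now contain variables, as follows:
\begin{align*}
[\top]_\nu &= E &
[\tau_1 \wedge \tau_2]_\nu &= \m{b}([\tau_1]_\nu,[\tau_2]_\nu) \\
[y]_\nu &= y_\nu &
[f(\seq{\tau})]_\nu &= N_{f,\nu}([\tau_1],\dots,[\tau_n])
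\end{align*}
Here $y_\nu$ is a parameter and $[\tau_i]$ is the list of the translations
of $\tau_i$ in all modes. We write $\bigwedge_i t_i$ for
$\m{b}(t_1,\m{b}(t_2,\dots,\m{b}(t_k,E)))$, which is $E$ if $k = 0$. The
productions are $E \to \m{a}(E)$, $E \to \m{e}$, and, for every pattern
$\tau = f(\seq{y})$ of sort $q$,
\begin{align}
[\tau]_\Box &\:\to\: \m{a}([\tau]_{\phi_q}) \label{unfold} \\
[\tau]_\Box &\:\to\: \m{b}(\m{e},{\textstyle\bigwedge_c} [\tau]_c)
\label{frontier} \\
[\tau]_f &\:\to\: {\textstyle\bigwedge_i} [y_i]_\Box \label{descend} \\
[\tau]_g &\:\to\:
\m{b}([l\langle\tau\rangle]_g,{\textstyle\bigwedge_i} [y_i]_{r|_i})
\label{rewrite}
\end{align}
In~\eqref{frontier} $c$ ranges over the constants of sort $q$, and
in~\eqref{descend} $i$ ranges over $1,\dots,n$.
Production~\eqref{rewrite} is present for every $g$ of result sort $q$ and
every rule $l \to r$ that fits $\tau$, and there $i$ ranges over the
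indices of the constant arguments of $r$. For a variable-free pattern
$\tau$ we write $\nu \Vdash_n \tau$ if $[\tau]_\nu$ generates a tree with
at least $n$ occurrences of $\m{a}$ on each branch.

\begin{lemma}
\label{grammar}
Let $\tau$ be a variable-free pattern of sort $q$.
\begin{enumerate}
\item
For a constant $c$ of sort $q$, $c \Vdash_n \tau$ if and only if
$c \Vdash \tau$.
\item
Suppose every constant satisfies the pattern $\Phi_p$ of its sort $p$. Then
$\Box \Vdash_n \tau$ if and only if $\Box_q^n \Vdash \tau$, and for every
$g$ of result sort $q$, $g \Vdash_n \tau$ if and only if
$g(\Box^n) \Vdash \tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
The translation commutes with substituting patterns for variables. So the
outermost steps from $[f(\seq{\tau})]_\nu$ are exactly the instances
of~\eqref{unfold}--\eqref{rewrite} with $\tau_i$ in place of $y_i$. Since
$E$ generates all trees $\m{a}^k(\m{e})$, the relations $\Vdash_n$ are the
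least ones closed under the following clauses, where $\tau$ has its root in
$\Sigma$ except in the first clause.
\begin{itemize}
\item
$\nu \Vdash_n \top$, and $\nu \Vdash_n \tau_1 \wedge \tau_2$ if
$\nu \Vdash_n \tau_1$ and $\nu \Vdash_n \tau_2$.
\item
$\Box \Vdash_n \tau$ if $\phi_q \Vdash_{\max(n-1,0)} \tau$,
by~\eqref{unfold}.
\item
$\Box \Vdash_0 \tau$ if $c \Vdash_0 \tau$ for all constants $c$ of sort
$q$, by~\eqref{frontier}. This production is of no use for $n > 0$, because
of its leaf $\m{e}$.
\item
$f \Vdash_n f(\seq[k]{\tau})$ if $\Box \Vdash_n \tau_i$ for all $i$,
by~\eqref{descend}.
\item
$g \Vdash_n \tau$ if some rule $l \to r$ fits $\tau$ such that
$g \Vdash_n l\langle\tau\rangle$, and $r|_i \Vdash_n \tau_i$ for its
constant arguments $r|_i$, by~\eqref{rewrite}.
\end{itemize}
A derivation for a constant mode involves only constant modes, and its
clauses are then those of $\Vdash$, whatever the value of $n$. This proves
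the first claim.

Both directions of the second claim follow by induction on derivations. The
first, third, fourth, and fifth clause correspond to $(\top)$ and
$(\wedge)$, $(\Box)$, $(\m{F})$, and $(\m{R})$. For $n > 0$ the second
clause corresponds to the identity $\Box_q^n = \phi_q(\Box^{n-1})$. For
$n = 0$ it is needed only from left to right. There the induction
hypothesis gives $\Box_q^1 \Vdash \tau$, and Lemma~\ref{levels}(2) gives
$\Box_q^0 \Vdash \tau$.
\qed
\end{proof}

\begin{theorem}
\label{decide-directed}
It is decidable whether a typing is directed.
\end{theorem}
\begin{proof}
We check the conditions of Theorem~\ref{criterion}. By
Theorem~\ref{regular}, condition (a) is a nonemptiness test for
intersections of regular languages. For (b) we try the finitely many
selections. For each of them, Theorem~\ref{diagonal} with start term
$[\Phi_q]_g$ decides whether $g \Vdash_n \Phi_q$ for all $n$. We first run
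this test for the constants $g$. By Lemma~\ref{grammar}(1) it decides the
instances of (b) for constants. If these hold, Lemma~\ref{grammar}(2) shows
that it decides the remaining instances as well.
\qed
\end{proof}

\section{Automation}
\label{automation}

The two results are linked by a second typing, which assigns sorts to all
terms that are small with respect to the first. Recall that the bound $B$
depends only on $\RR$ and $\FF$. Let $X$ be a set of $2B$ variables and let
$Z$ be the set of all terms over $\FF \cup X$ of height at most $B$.

\begin{theorem}
\label{certificate}
The TRS $\RR$ is confluent if and only if there exist
\begin{enumerate}
\item
a typing $\AA$ over $\varnothing$ with at most as many sorts as $\FF$ has
constants, and
\item
a directed typing $\AA'$ over $X$ with at most $|Z|$ sorts
\end{enumerate}
such that every term over $\FF \cup X$ that is small with respect to $\AA$
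is typed in $\AA'$.
\end{theorem}
\begin{proof}
Suppose $\RR$ is confluent. Let $\AA$ and $\AA'$ be the typings that
Lemma~\ref{canonical} provides for the set of constants and for $Z$. The
typing $\AA'$ is directed. Let $t$ be a subterm of a small term over
$\FF \cup X$. Then $t$ is small. Each of its maximal $\AA$-typed subterms
is convertible to a constant, and replacing them by such constants yields a
member of $Z$. Hence small terms are typed in $\AA'$.

Conversely, suppose $\AA$ and $\AA'$ exist. Let $s$ and $t$ be connected by
a conversion of small terms. Together they contain at most $2B$ variables.
Apply to the conversion a substitution that maps all variables into $X$ and
is injective on the variables of $s$ and $t$. Weights are unchanged, so all
terms of the resulting conversion are typed in $\AA'$. As rewriting
preserves sorts, they have the same sort. Its ends are therefore joinable,
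and so are $s$ and $t$. Hence $\RR$ is confluent on small terms, and thus
confluent by Theorem~\ref{small-rl} or Theorem~\ref{small-ll}.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{main}]
By Lemma~\ref{flatten} we may assume that the TRS is right-flat. Up to
renaming of states, there are finitely many candidates for $\AA$ and $\AA'$
in Theorem~\ref{certificate}. For each pair we can decide whether both are
typings. The small terms over $\FF \cup X$ are recognized by an automaton
that simulates $\AA$ and counts untyped positions up to $B$. So we can
decide whether they are all typed in $\AA'$. Finally, directedness of
$\AA'$ is decidable by Theorem~\ref{decide-directed}.
\qed
\end{proof}

The bounds on the numbers of sorts serve only to make the search finite.
Any pair of typings with the other properties in Theorem~\ref{certificate}
is a finite and checkable proof of confluence.

\section{Conclusion}
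\label{conclusion}

We have shown that confluence of right-shallow TRSs is decidable as soon as
the rules are linear on one fixed side. In this class the behavior of
untyped terms is determined by the small ones, and the unbounded growth of
constants is captured by a diagonal problem for context-free tree grammars.

The procedure is an exhaustive search. We have not implemented it and make
no claim about its complexity. Finding the exact complexity is the first
open question. A direct algorithm for the particular grammars of
Section~\ref{directed} would be a natural first step. A second question is
whether decidability extends to larger classes with regular sets of
reducts, such as the left-linear generalized semi-monadic systems
of~\cite{V13}. Their rules may increase the depth of untyped terms, so
Lemma~\ref{measures} would have to be replaced.

\end{document}
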